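\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\func}{\mathfrak F}
\newcommand{\p}{\partial}
\newcommand{\dist}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde E}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Coarsening bounds for partitions]{Coarsening bounds for the mean curvature flow of partitions}
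\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behaviour of grain growth, that is, of the mean curvature flow of a partition with very many phases, constructed by minimizing movements. In any dimension we prove that the interfacial area per unit volume satisfies $\int^\infty E(t)\,t^{-1/2}dt=\infty$ unless infinite grains take over, and that this test is sharp. This is the counterpart for grain growth of the Kohn--Otto bound. In the plane we also prove a bound in the opposite direction: $E(t)\to0$ unless the network has long-range orientational order at a finite time. The two estimates give the parabolic law $E(t)\asymp t^{-1/2}$ for planar flows with a single length scale. For a localized version of the time-discrete scheme, started from the Poisson--Voronoi partition, we exclude both alternatives.
\end{abstract}

\maketitle

\section{Introduction}

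When a polycrystal is annealed, its grain boundaries move so as to reduce their area. In the model of Mullins \cite{Mu56} each interface moves by mean curvature, and interfaces meet in threes at equal angles. Small grains disappear and the structure becomes coarser. Let $E(t)$ be the interfacial area per unit volume of a very large sample, so that $1/E(t)$ is a typical grain size. Scaling suggests the \emph{parabolic law} of Burke and Turnbull \cite{BT},
\begin{equation}\label{law}
E(t)\asymp t^{-1/2}.
\end{equation}
This law is seen in simulations \cite{EES}. It follows formally from the hypothesis of statistical self-similarity \cite{Mu86}, which is unproved.

Several notions of weak solution continue the flow through the disappearance of grains. Among them are the Brakke flows of \cite{KT,ST,LT} and the minimizing movements of Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}, which were extended to partitions in \cite{DG,BK,BCK}; see also \cite{DGS} for the link between these notions in the two-phase case. These works do not address \eqref{law}.

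For flows which conserve the volume of the phases, Kohn and Otto \cite{KO} proved one half of the corresponding laws: in a time-averaged sense, the energy cannot decay faster than scaling predicts. See \cite{Ko} for an account of the method. It uses a negative norm whose rate of change is controlled through the conservation law, and curvature flow has no such law. To our knowledge it has remained open what replaces the Kohn--Otto bound for grain growth. The other half of \eqref{law} fails for individual solutions, since a honeycomb does not move, and we know of no result showing that a disordered network keeps coarsening. The available analyses concern mean-field models \cite{HHNV}, or two phases in the plane, where the curves do not interact \cite{ABCS}.

Here we determine the sharp bound of Kohn--Otto type, and in the plane we identify the only obstruction to indefinite coarsening. We work with De Giorgi's functional for partitions $\cA=(A_i)$ and $\cA'=(A_i')$,
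$$
\func(\cA,\cA',\lambda)=\frac12\sum_i P(A_i)+\frac\lambda2\sum_i\int_{A_i\Delta A_i'}\dist(x,\p A_i')\,dx,
$$
where $1/\lambda$ is the time step. The sets $A_i$ are called grains.

\begin{definition}[\textbf{Discrete flows and limit flows}]\label{def:flows}
A discrete flow is a sequence $\{\cG_k\}_{k\ge0}$ of random partitions of $\R^n$, $n\ge2$, of one of the following two kinds.
\begin{itemize}
\item[(P)] \emph{Periodic flows.} $\cG_0$ is a possibly random finite partition of the torus $\R^n/L\Z^n$, $L\ge20\lambda^{-1/2}$, with finite mean perimeter, and $\cG_k$ is any minimizer of $\func(\cdot,\cG_{k-1},\lambda)$ on the torus. The sequence is lifted to $\R^n$ and translated by an independent uniform vector. Volumes of grains are measured on the torus.
\item[(L)] \emph{Localized flows.} $\cG_0$ is the Poisson--Voronoi partition of unit intensity, and $R_0>0$ is arbitrary. At step $k$ we take an independent Poisson--Voronoi tessellation of intensity $(R_0k^2)^{-n}$, whose open cells are called blocks. In each block $Q$, $\cG_k$ agrees with a minimizer of $\func(\cdot,\cG_{k-1},\lambda)$ among the partitions which equal $\cG_{k-1}$ outside $Q$ and use in $Q$ only the labels that $\cG_{k-1}$ uses there. The minimizer is selected by a rule commuting with rigid motions.
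\end{itemize}
Let $\mu$ be the area measure of the interfaces of $\cG_{[\lambda t]}$. We set $E(t):=\EE\,\mu([0,1)^n)$, and we denote by $w(t,V)$ the probability that the origin lies in a grain of volume at most $V$. If $n=2$ we also set
$$
\Psi(t,R):=\EE\,\Big|\int\varphi_R\,e^{6\mathrm i\theta}\,d\mu\Big|,\qquad
\varphi_R(x):=\frac{3}{\pi R^2}\Big(1-\frac{|x|}R\Big)_+,
$$
where $\theta$ is the angle of the normal to the interface.

A \emph{limit flow} is a sequence of periodic flows with $\lambda_h\to\infty$, $L_h\to\infty$ and $\sup_hE_h(0)<\infty$, such that $E(t):=\lim_hE_h(t)$ exists for all $t\ge0$. For a limit flow we put $w:=\limsup_hw_h$ and $\Psi:=\liminf_h\Psi_h$.
\end{definition}

The functions $E_h$ are nonincreasing, so they always converge along a subsequence. Limit flows describe generalized minimizing movements in infinite volume, with area counted with multiplicity. No regularity is assumed. The number $w(t,\infty):=\lim_{V\to\infty}w(t,V)$ is the volume fraction of the finite grains. The function $\Psi\le E$ is the bond-orientational order parameter of \cite{HN}, and $\Psi(t,\infty):=\liminf_{R\to\infty}\Psi(t,R)$ measures long-range order.

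Our first result says exactly how fast the energy can decay.

\begin{theorem}\label{teo:upper}
Let $n\ge2$.
\begin{itemize}
\item[(a)] There is $C=C(n)$ such that every limit flow satisfies
\begin{equation}\label{upper}
w(s,V)\le C\,V^{1/n}E(t)+C\int_s^t\frac{E(\tau)}{\sqrt{\tau-s}}\,d\tau,\qquad 0<s<t,\quad V>0.
\end{equation}
Consequently, unless $w(t,\infty)\to0$ as $t\to\infty$,
\begin{equation}\label{test}
\int_1^\infty\frac{E(t)}{\sqrt t}\,dt=\infty.
\end{equation}
\item[(b)] Conversely, let $F:[1,\infty)\to(0,\infty)$ be nonincreasing with $\int_1^\infty F(t)t^{-1/2}dt=\infty$. Then there is a limit flow with $w(t,\infty)=1$ for all $t$ and $E(t)\le F(t)$ for all $t\ge1$.
\end{itemize}
\end{theorem}

Thus, when the grains are finite, the decay $E(t)=O(t^{-1/2}(\log t)^{-\alpha})$ is impossible for $\alpha>1$ and possible for $\alpha=1$. So $1/2$ is the largest possible exponent, while the literal analogue of the Kohn--Otto bound, $\frac1T\int_0^TE^p\,dt\ge cT^{-p/2}$ with $0<p<2$, is false. We also prove \eqref{test} for every stationary weak solution of the grain growth equation which dissipates energy, without reference to a scheme and with no assumption on the size of the grains (Theorem \ref{teo:BV}).

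Our second result goes in the opposite direction.

\begin{theorem}\label{teo:lower}
Let $n=2$. There is a universal constant $C$ such that every limit flow satisfies
\begin{equation}\label{lower}
E(t)\le\Psi\big(s,\sqrt{t-s}\big)+C\,E(s-)^{5/6}\big(E(s-)-E(t)\big)^{1/6},\qquad 0<s<t.
\end{equation}
Consequently,
$$
\lim_{t\to\infty}E(t)=\lim_{t\to\infty}\Psi(t,\infty).
$$
\end{theorem}

The order of the limits matters here, since $R\to\infty$ is taken at a fixed time. The theorem therefore excludes that a network without long-range order stalls by forming larger and larger patches of honeycomb with different orientations.

The two inequalities give \eqref{law} as soon as the median grain size and the orientational correlation length are at most comparable with $1/E$. No self-similarity is needed.

\begin{corollary}[\textbf{Parabolic law}]\label{cor:law}
Consider a limit flow with $E>0$, and let $K\ge1$.
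\begin{itemize}
\item[(a)] If $w(s,(K/E(s))^n)\ge\frac12$ for all $s>0$, then $E(t)\ge c(n,K)\min\{E(0+),t^{-1/2}\}$.
\item[(b)] If $n=2$ and $\Psi(s,K/E(s))\le\frac12E(s)$ for all $s>0$, then $E(t)\le CKt^{-1/2}$.
\end{itemize}
\end{corollary}

Localized flows can develop neither infinite grains nor long-range order in finitely many steps. For them we obtain the following.

\begin{theorem}\label{teo:PV}
For every $\lambda>0$ and $R_0>0$, the localized flow of the Poisson--Voronoi partition of $\R^n$ satisfies \eqref{test}. If $n=2$, it also satisfies $E(t)\to0$ as $t\to\infty$.
\end{theorem}

The proofs start from an idea of Bellettini, Chambolle and Kholmatov \cite[Theorems 5.1 and 5.2]{BCK}. If a minimizing partition is tested by enlarging one phase at the expense of all the others, one obtains two-phase estimates, whose constants do not depend on the number of phases. In \cite{BCK} this gives the $\frac12$-H\"older continuity in time of bounded partitions. Since the constants are uniform, the estimate survives per unit volume in an infinite system (Proposition \ref{prop:swept}), and both of our bounds rest on it.

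For Theorem \ref{teo:upper} we sum this estimate over dyadic times. Theorem \ref{teo:lower} needs two further facts, both due to the $120^\circ$ condition. First, the measure $e^{6\mathrm i\theta}\mu$ obeys a conservation law, up to an error bounded by the dissipation (Proposition \ref{prop:transport}). Second, a network which dissipates little is ordered over long distances, because otherwise two of its zigzag paths would cross at a forbidden angle (Proposition \ref{prop:zigzag}). The general principle that a symmetric ergodic dynamics cannot settle into an ordered state is known from zero-temperature spin systems \cite{NNS}.

We should state what is not proved. For limit flows we do not deduce $w(t,\infty)=1$ or $\Psi(t,\infty)=0$ from the same properties at $t=0$, since we have no locality estimate that is uniform as $\lambda\to\infty$. Nor do we verify the hypotheses of Corollary \ref{cor:law} for Poisson--Voronoi data, so the full law \eqref{law} remains open for them.

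Section \ref{sec:notation} fixes the notation and records the energy inequality. Section \ref{sec:density} contains the density estimates and the bound on the swept volume. Theorem \ref{teo:upper} is proved in Section \ref{sec:upper}, and the planar results in Section \ref{sec:plane}.

\section{Notation and preliminaries}\label{sec:notation}

For sets of finite perimeter we follow \cite{Ma}. We write $B_r(x)$ for an open ball, $B_r:=B_r(0)$ unless another centre is specified, and $\omega_n:=|B_1|$. The letters $c,C$ denote positive constants depending only on $n$. In particular they never depend on the number of grains.

\subsection{Partitions}
A partition $\cA=(A_i)$ is a locally finite family of disjoint sets of locally finite perimeter covering almost all of $\R^n$. Each grain is identified with its set of points of density one, and $a(x)$ is the label of the grain containing $x$. The interfaces are $\Gamma_{ij}:=\p^*A_i\cap\p^*A_j$, and $\nu_{ij}$ is their unit normal pointing out of $A_i$. We put
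$$
\mu_\cA:=\sum_{i<j}\cH^{n-1}\res\Gamma_{ij}=\frac12\sum_i|D\chi_{A_i}|,\qquad \p\cA:=\operatorname{spt}\mu_\cA .
$$
For every ball $B$ there is a label $i$ with
\begin{equation}\label{dominant}
|B\setminus A_i|\le C\mu_\cA(B)^{\frac n{n-1}}.
\end{equation}
If one grain fills more than half of $B$, this is the relative isoperimetric inequality. Otherwise that inequality gives $|B|^{\frac{n-1}n}\le\sum_i|A_i\cap B|^{\frac{n-1}n}\le C\mu_\cA(B)$.

\subsection{One step of the scheme}
Multiplying lengths by $\sqrt\lambda$, \emph{we assume $\lambda=1$ in all statements about discrete flows}. Consider a step from $\cA'=\cG_{k-1}$ to $\cA=\cG_k$. Empty grains are discarded, and a partition with a single grain does not move. Let $d_i$ be the signed distance from $\p A_i'$, negative inside, and set
$$
g_i:=\tfrac12\big(d_i-\min_jd_j\big),\qquad g(x):=g_{a(x)}(x).
$$
The second term of $\func$ equals $\int g\,dx$. Each $g_i$ is nonnegative and $1$-Lipschitz, and vanishes on $\overline{A_i'}$. Moreover
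\begin{equation}\label{cost}
g\ge\dist(\cdot,\p\cA')\qquad\text{a.e. on }\{a\ne a'\}.
\end{equation}

Let $Z=Z_k$ be the union of the boundaries of the blocks in case (L), and $Z=\emptyset$ in case (P). A block is convex, so it fills at most half of a ball centred on $Z$. Hence \eqref{dominant} gives
\begin{equation}\label{wall}
\cH^{n-1}(Z\cap B_r(x))\ge cr^{n-1},\qquad x\in Z,\ r>0.
\end{equation}
The \emph{defect measure} of the step is
$$
\sigma_k:=g\,dx+\cH^{n-1}\res Z_k .
$$

In case (L) we label the grains by the nuclei of $\cG_0$. The problem in a block involves finitely many labels, so it has a solution. To select one, we attach to the nucleus of each block an independent uniformly distributed orthonormal frame, write the problem in that frame, and apply a fixed Borel selection. The whole flow is then an equivariant function of a marked Poisson process. Its law is therefore invariant under rigid motions and ergodic under translations. Every grain stays bounded, because it can only spread within the blocks that it already meets.

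\subsection{Averages}
In both cases the flow is stationary, meaning that its law is invariant under translations of $\R^n$. For a stationary random measure $m$ we write $\av m:=\EE\,m([0,1)^n)$, so that $\EE\int\varphi\,dm=\av m\int\varphi\,dx$. If measures $m_p$ are attached in a stationary way to the points $p$ of a point process, then
\begin{equation}\label{mtp}
\EE\sum_{p\in[0,1)^n}m_p(\R^n)=\Big\langle\sum_pm_p\Big\rangle .
\end{equation}
This is the usual mass transport identity, obtained by splitting $\R^n$ into unit cubes.

We write $a_k,\mu_k,E_k,w_k(V),\Psi_k(R)$ for the quantities associated with $\cG_k$. Let $\rho_k:=\av{\cH^{n-1}\res Z_k}$ and $\rho_0:=\rho_1$, and define
$$
\tE_k:=E_k+\sum_{l\ge k}\rho_l .
$$
In case (P) we have $\tE_k=E_k$. In case (L), $\rho_k$ is a constant multiple of $k^{-2}$, so $\tE_k=E_k+O(1/k)$.

\begin{lemma}[\textbf{Energy inequality}]
For $k\ge1$ we have $E_k\le E_{k-1}$ and
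\begin{equation}\label{energy}
\av{\sigma_k}\le\tE_{k-1}-\tE_k .
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho_k\le\rho_{k-1}$, it suffices to show that $E_k+\av{g\,dx}\le E_{k-1}$. In case (P) this follows by comparing $\cG_k$ with $\cG_{k-1}$. In case (L), independence gives $\mu_{k-1}(Z_k)=0$ almost surely. For a block $Q$, let $J_Q$ be the part of $\p Q$ where the inner trace of $a_k$ differs from $a_{k-1}$. The same comparison gives
$$
\mu_k(Q)+\cH^{n-1}(J_Q)+\int_Qg\,dx\le\mu_{k-1}(Q).
$$
As $\mu_k\res Z_k\le\sum_Q\cH^{n-1}\res J_Q$, we conclude by \eqref{mtp}.
\end{proof}

\section{Density estimates independent of the number of grains}\label{sec:density}

All competitors in this section have the form used in \cite{BCK}: one grain is enlarged by a set, which is removed from all the other grains. We then say that the set is \emph{given} to that grain.

\begin{theorem}[\textbf{Density estimates}]\label{teo:density}
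Consider a step from $\cA'$ to $\cA$, and let $\mu:=\mu_\cA$, $x\in\R^n$ and $r\le1$. There is $c_0=c_0(n)>0$ such that the following hold.
\begin{itemize}
\item[(a)] $\mu(B_r(x))+\int_{B_r(x)}g\,dy\le Cr^{n-1}+3\cH^{n-1}(Z\cap B_r(x))$.
\item[(b)] If $B_r(x)\cap Z=\emptyset$ and $|B_r(x)\setminus A_i|\le c_0r^n$, then $x$ is an interior point of $A_i$.
\item[(c)] If $B_r(x)\cap Z=\emptyset$ and $x\in\p\cA$, then $\mu(B_r(x))\ge cr^{n-1}$.
\item[(d)] If $Z=\emptyset$ and $\dist(x,\p\cA')\ge C$, then $a(x)=a'(x)$.
\end{itemize}
\end{theorem}

\begin{proof}
All balls are centred at $x$.

(a) Let $Q$ be a block meeting $B_r$; in case (P) take $Q=B_r$. Choose $j$ with $|A_j'\cap Q\cap B_r|>0$, so that $g_j\le2r$ in $B_r$. Giving $Q\cap B_r$ to the grain $j$, we get
$$
\mu(Q\cap B_r)+\int_{Q\cap B_r}g\,dy\le P(Q\cap B_r)+2r|Q\cap B_r| .
$$
Now sum over $Q$ and use $\mu\res Z\le\cH^{n-1}\res Z$.

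(b) Let $c_0\le\omega_n/2$. By (a), the mean of $g_i$ over $A_i\cap B_r$ is at most $C/r$. Since $g_i$ is $1$-Lipschitz and $r\le1$, it follows that $g_i\le C/r$ in $B_r$. Let $v(\rho):=|B_\rho\setminus A_i|$. Giving $B_\rho$ to the grain $i$, we find $\mu(B_\rho)\le v'(\rho)+Cv(\rho)/r$ for a.e. $\rho<r$. By the isoperimetric inequality,
$$
n\omega_n^{1/n}v^{\frac{n-1}n}\le\mu(B_\rho)+v'\le2v'+Cc_0^{1/n}v^{\frac{n-1}n}.
$$
For small $c_0$ the last term is at most half of the left-hand side. If $v$ were positive on $(0,r)$, integration would give $v(r)\ge\omega_n4^{-n}r^n$, which is false for small $c_0$.

(c) This follows from (b) and \eqref{dominant}.

(d) Let $i=a'(x)$ and $\dist(x,\p\cA')\ge K+1$. By \eqref{cost} and (a) we have $|B_1\setminus A_i|\le C/K$, so (b) applies when $K$ is large.
\end{proof}

The next statement is a version per unit volume of \cite[Theorem 5.1]{BCK}. The splitting according to the distance from the interfaces goes back to \cite{ATW,LS}.

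\begin{proposition}[\textbf{Swept volume}]\label{prop:swept}
For every discrete flow and $1\le k<m$,
\begin{equation}\label{swept}
\sum_{l=k+1}^m\PP\big(a_l(0)\ne a_{l-1}(0)\big)\le C\sqrt{(m-k)\,\tE_k\,(\tE_k-\tE_m)}\le C\,\tE_k\sqrt{m-k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $l\ge2$ and $0<r\le1$. If $\dist(0,\p\cG_{l-1})<r$, then Theorem \ref{teo:density}(c) and \eqref{wall} give
$$
\mu_{l-1}(B_{3r})+\cH^{n-1}(Z_{l-1}\cap B_{3r})\ge cr^{n-1}.
$$
By Markov's inequality this has probability at most $Cr\tE_{l-1}$. Using \eqref{cost} on the complementary event, we obtain
$$
\PP\big(a_l(0)\ne a_{l-1}(0)\big)\le Cr\tE_{l-1}+\av{\sigma_l}/r .
$$
By \eqref{energy}, the sum in \eqref{swept} is at most $Cr(m-k)\tE_k+(\tE_k-\tE_m)/r$. It remains to optimize over $r\in(0,1]$, noting that $\tE_k-\tE_m\le(m-k)\tE_k$.
\end{proof}

\section{The upper bound on the coarsening rate}\label{sec:upper}

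\begin{proposition}\label{prop:upper}
Let $1\le k<m$ and $V>0$. In case (P) assume that $2V<|B_{L/2}|$. Then
\begin{equation}\label{upper_d}
w_k(V)\le CV^{1/n}E_m+C\sum_{l=k}^{m-1}\frac{\tE_l}{\sqrt{l-k+1}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $k_j:=\min\{k+2^j-1,m\}$ for $j\ge0$. We apply \eqref{swept} between $k_j$ and $k_{j+1}$. Since $\tE$ is nonincreasing,
$$
q:=\PP\big(a_k(0)\ne a_m(0)\big)\le C\sum_{j:\,k_j<m}2^{j/2}\tE_{k_j}\le C\sum_{l=k}^{m-1}\frac{\tE_l}{\sqrt{l-k+1}} .
$$
For $z\in\R^n$, the translation estimate for $BV$ functions gives
$$
|\{x\in B_\rho:\ a_m(x)\ne a_m(x+z)\}|\le|z|\,\mu_m(B_{\rho+|z|}).
$$
Taking expectations and letting $\rho\to\infty$, we get $\PP(a_m(0)\ne a_m(z))\le|z|E_m$. By stationarity,
$$
\PP\big(a_k(0)\ne a_k(z)\big)\le|z|E_m+2q .
$$
Average this over $z\in B_R$, where $|B_R|=2V$. If the grain of the origin has volume at most $V$, it fills at most half of $B_R$. Hence $\frac12w_k(V)\le RE_m+2q$.
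\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:upper}(a)]
Apply \eqref{upper_d} with $k=[\lambda_hs]$ and $m=[\lambda_ht]$, and undo the scaling. The sum is then at most $\int_{k/\lambda_h}^{t}E_h(\tau)(\tau-k/\lambda_h)^{-1/2}d\tau$. The functions $E_h$ are uniformly bounded and converge pointwise, so \eqref{upper} follows.

Suppose that the integral in \eqref{test} is finite. Since $E$ is nonincreasing, $\sqrt tE(t)\to0$. Letting first $t\to\infty$ and then $V\to\infty$ in \eqref{upper}, we find
$$
w(s,\infty)\le C\sqrt sE(s)+C\int_{2s}^\infty\frac{E(\tau)}{\sqrt\tau}\,d\tau ,
$$
and the right-hand side tends to zero as $s\to\infty$.
\end{proof}

\subsection{Stationary weak solutions}
The same argument applies directly to the equation. The two hypotheses below hold for any solution whose interfaces have a normal speed and which satisfies the energy dissipation inequality in the mean.

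\begin{theorem}\label{teo:BV}
Let $(A_p(t))_p$, $t\ge0$, be random partitions of $\R^n$, continuous in $t$ in $L^1_{\rm loc}$ and labelled by the points $p$ of a point process. Let $\mu_t$ be their area measures, with $E(t):=\av{\mu_t}<\infty$, and let $v\ge0$ be a random function. Assume that these objects are jointly stationary, and that
$$
|\p_t\chi_{A_p}|\le v\,|D\chi_{A_p(t)}|\,dt,\qquad E(t)+\int_s^t\av{v^2\mu_\tau}\,d\tau\le E(s)\quad\text{for all }s<t .
$$
Then \eqref{test} holds.
\end{theorem}

\begin{proof}
The probability that the origin has different labels at times $s$ and $t$ is at most $\int_s^t\av{v\mu_\tau}d\tau$. By the Cauchy--Schwarz inequality this is at most $E(s)\sqrt{t-s}$. The proof of Proposition \ref{prop:upper}, with the times $s+2^{-j}(t-s)$, now gives \eqref{upper}. By \eqref{mtp} we have $\EE\sum_{p\in[0,1)^n}|A_p(s)|=1$. Hence all grains have finite volume, so $w(s,\infty)=1$, and we conclude as above.
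\end{proof}

\subsection{Sharpness}
The example consists of nested spheres of all sizes, each size occupying a small fraction of space.

\begin{proof}[Proof of Theorem \ref{teo:upper}(b)]
{\it Step 1: Disjoint spheres evolve independently.} Let $\p\cA'$ consist of finitely many spheres in the torus, with radii at most $L/4$ and mutual distances at least $4\delta$, where $\delta<L/8$. Let each component of the complement be a grain. For $\lambda$ large in terms of $\delta$, Theorem \ref{teo:density}(d) shows that a minimizer differs from $\cA'$ only within distance $\delta/2$ of the spheres.

Let $i,j$ be the labels on the two sides of one sphere. In its $\delta$-neighbourhood we have $g_i\le\delta<g_l$ for every $l\ne i,j$. Giving to $i$ the points there with a label $l\ne i,j$ does not increase the perimeter, so these points form a null set. The step therefore reduces to the two-phase problem for each ball separately.

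The solution of that problem is classical. It is empty, or a concentric ball whose radius $r$ is related to the old radius $r'$ by $\lambda(r'-r)=(n-1)/r$. As $\lambda\to\infty$ the discrete radii converge uniformly to $(r_0^2-2(n-1)t)_+^{1/2}$, and they vanish at most one step after this function does. In the classical flow the distances between surviving spheres do not decrease. By induction on the steps, for large $\lambda$ the whole discrete flow thus consists of independently shrinking spheres.

\smallskip
{\it Step 2: Choice of the densities.} Let $F_k:=\min\{F(4^k),2^{-k}\}$ for $k\ge1$. Then $F_k\downarrow0$ and $\sum2^kF_k=\infty$. Hence
$$
\sum_k2^k(F_k-F_{k+1})\ge\frac12\sum_k2^kF_k=\infty .
$$
Choose $\delta_k\downarrow0$, with $\delta_1$ small, such that $\eps_k:=\delta_k2^k(F_k-F_{k+1})\le\delta_k$ still has a divergent sum.

\smallskip
{\it Step 3: The initial partitions.} Let $L_h=2^h$. For each level $k\in\{1,\dots,h\}$, divide the torus into cubes of side $2^k$ and shift this grid by a uniform random vector. Mark each cube with probability $\eps_k$. All these choices are independent. Each marked cube carries the concentric sphere of radius $2^{k-2}$. We keep this sphere if it meets no sphere of a marked cube of higher level. The kept spheres are disjoint and define $\cG_0$.

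Choose $\lambda_h\ge h$ so large that, outside an event of probability at most $2^{-h}$, Step 1 applies and the discrete radii are within $1/h$ of the classical ones at all times. The initial area per unit volume is at most $C$ in every realization, so the exceptional event does not affect the limit. A subsequence is a limit flow. Spheres of level $k$ have vanished by time $4^k$, so for $t\ge1$ and small $\delta_1$
$$
E(t)\le C\sum_{k:\,4^k>t}\eps_k2^{-k}\le C\delta_1F(t)\le F(t).
$$

\smallskip
{\it Step 4: The grains are finite.} Fix $t$. Let $k_0$ be so large that spheres of level $k\ge k_0$ have radius at least $2^k/5$ at time $t$. Let $H_k$ be the event that the origin is within $2^k/6$ of the centre of a marked cube of level $k$. These events are independent and have probability $c\eps_k$. Condition on $k$ being the first level $\ge k_0$ for which $H_k$ occurs. The higher levels are unaffected by the conditioning, so the corresponding sphere is discarded with probability at most $C\sum_{l>k}\eps_l2^{k-l}\le C\delta_{k_0}$. If it is kept, it encloses the grain of the origin at time $t$. Therefore
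$$
w(t,2^{nK})\ge1-\prod_{k=k_0}^K(1-c\eps_k)-C\delta_{k_0}.
$$
Letting $K\to\infty$ and then $k_0\to\infty$, we get $w(t,\infty)=1$.
\end{proof}

\section{The lower bound in the plane}\label{sec:plane}

Let now $n=2$. We first describe a minimizer at the scale of one time step. We then compare the orientational order of consecutive partitions, and finally bound the order from below when the dissipation is small.

\subsection{Uniform structure of minimizers}
A \emph{model} is a partition of the plane into one grain, or two half-planes, or three sectors of angle $120^\circ$, with distinct labels. Its normals $\nu_{ij}^{\cY}$ are constant vectors.

We use the classical theory of planar partitions with a fixed number of grains which are almost minimal, in the sense that no compactly supported modification lowers the length by more than $\Lambda$ times the modified area; see \cite[Chapter 30]{Ma} and \cite[Sections 4 and 5]{CLM}.
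\begin{itemize}
\item[(R1)] The boundary is a locally finite union of $C^{1,1}$ arcs, meeting in threes at $120^\circ$.
\item[(R2)] A sequence of such partitions with $\Lambda\to0$ subconverges, together with the length measures, to a locally length-minimizing partition.
\item[(R3)] A locally length-minimizing partition of $\R^2$ has $\mu(B_r)\le3r$ for all $r$. Indeed, $\mu(B_r)/r$ is nondecreasing, and a blow-down is a minimizing cone, which has at most three rays.
\end{itemize}

\begin{proposition}[\textbf{Structure}]\label{prop:structure}
There is a universal $r_1\in(0,\frac1{10})$ with the following property. Consider a step from $\cA'$ to $\cA$, and let $\mu:=\mu_\cA$ and $B_4(y)\cap Z=\emptyset$.
\begin{itemize}
\item[(a)] $|A_i\cap B_r(x)|\ge cr^2$ whenever $x\in\overline{A_i}\cap B_1(y)$ and $r\le1$.
\item[(b)] Property (R1) holds in $B_1(y)$, and the curvature $\kappa$ of the arcs satisfies
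$$\int_{B_1(y)}\kappa^2\,d\mu\le C\int_{B_2(y)}g\,dx .$$
\item[(c)] Let $\kappa^*:=\int_{B_1(y)}|\kappa|\,d\mu$. There is a model $\cY$ such that, in $B_{r_1}(y)$, the partition $\cA$ uses only labels of $\cY$, differs from $\cY$ on a set of area at most $C\kappa^*$, and satisfies $|\nu_{ij}-\nu_{ij}^\cY|\le\kappa^*$ on its interfaces.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: Small discs meet few grains.} We show that there is a universal integer $N_0$ with the following property. Let $r\le1$ and $B_r(x)\cap Z=\emptyset$. Assume that $g_i\le\Lambda$ in $B_r(x)$ for each grain $A_i$ meeting this disc, and that $\Lambda r\le1/N_0$. Then at most $N_0$ grains meet $B_{r/2}(x)$, and
\begin{equation}\label{phase_density}
|A_i\cap B_\rho(x)|\ge c\rho^2\qquad\text{if }x\in\overline{A_i},\ \rho\le r/2 .
\end{equation}

By Theorem \ref{teo:density}(a) and slicing, there is $\rho\in(r/2,r)$ such that $\mu(\p B_\rho(x))=0$ and the trace of $a$ on $\p B_\rho(x)$ takes at most $N_0$ values. Let $W$ be the part of $B_\rho(x)$ occupied by all the other grains. One of the grains seen on the circle borders $W$ along a length of at least $P(W)/N_0$. Giving $W$ to this grain, we obtain
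\begin{equation}\label{island}
P(W)/N_0\le\Lambda|W|\le\Lambda rP(W)/2 .
\end{equation}
Hence $|W|=0$.

Next, let $v(\rho):=|A_i\cap B_\rho(x)|$ for $\rho<r/2$. Giving $A_i\cap B_\rho(x)$ to the neighbour with which it shares most length, we get $P(A_i,B_\rho(x))\le N_0(v'+\Lambda v)$. The isoperimetric inequality then yields $2\sqrt{\pi v}\le(N_0+1)v'+\sqrt{\pi v}$, and \eqref{phase_density} follows.

\smallskip
{\it Step 2: The cost is bounded.} The function $\bar g(x):=\max\{g_i(x):x\in\overline{A_i}\}$ is upper semicontinuous. Let $x$ maximize $(3-|x-y|)\,\bar g(x)$ in $\overline{B_3(y)}$. Put $K:=\bar g(x)=g_i(x)$, where $x\in\overline{A_i}$, and $\delta:=1-|x-y|/3$. We claim that $K\delta\le C$.

We may assume that $K\delta\ge4$. In $B_\delta(x)$ we have $\bar g\le3K/2$, so $g_j\le2K$ there for every grain $A_j$ meeting this disc. Let $v(\rho):=|A_i\cap B_\rho(x)|$. Step 1 with $\Lambda=2K$ gives $v(1/(4N_0K))\ge cK^{-2}$. Now choose $j$ with $x\in\overline{A_j'}$. In $B_\delta(x)$ we have $g_j\le1$ and $g_i\ge K-1$. Giving $A_i\cap B_\rho(x)$ to $j$ creates new interface only on the circle. Therefore $v'\ge(K-2)v\ge Kv/2$ for a.e. $\rho<\delta$, and
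$$
\pi\delta^2\ge v(\delta)\ge cK^{-2}e^{K\delta/2}.
$$
This proves the claim. It follows that $\bar g\le C$ in $B_2(y)$.

\smallskip
{\it Step 3: Proof of (a) and (b).} By Step 2, Step 1 applies at every $x\in B_1(y)$ with universal $\Lambda$ and $r$. This gives (a). It also shows that $\cA$ is almost minimal, with at most $N_0$ grains, in discs of a universal radius. So (R1) holds, and the first variation gives $|\kappa|=|g_i-g_j|\le\bar g$ on $\Gamma_{ij}$.

For dyadic $\tau\le C$, let $S_\tau:=\{x\in\p\cA\cap B_1(y):\tau<\bar g(x)\le2\tau\}$. Take $\rho=c\tau\le\min\{\tau/2,1/5\}$. For $x\in S_\tau$, assertion (a) and Theorem \ref{teo:density}(a) give
$$
\int_{B_\rho(x)\cap\{\tau/2\le g\le3\tau\}}g\,dz\ge c\tau^3\ge c\tau^2\mu(B_{5\rho}(x)).
$$
By Vitali's covering lemma, $\tau^2\mu(S_\tau)\le C\int_{B_2(y)\cap\{\tau/2\le g\le3\tau\}}g\,dz$. Summing over $\tau$ gives (b).

\smallskip
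{\it Step 4: Proof of (c).} As in \cite{FPS}, we look for a circle with at most three crossings. Rescaling and arguing by contradiction with (R2) and (R3), we find a small universal $r_1$ such that $\mu(B_{10r_1}(y))\le35r_1$. By the coarea formula there is $\rho\in(r_1,10r_1)$ such that $\p B_\rho(y)$ meets $\p\cA$ in at most three points, transversally and away from junctions.

By the argument of \eqref{island}, no component of $\R^2\setminus\p\cA$ is compactly contained in $B_\rho(y)$. So $\p\cA\cap B_\rho(y)$ is a forest with at most three leaves, whose inner vertices have degree three. It is therefore empty, an arc, or three arcs with a common endpoint $p$. The first case is trivial. In the second, let $p$ be any inner point of the arc.

Let $\cY$ be the blow-up of $\cA$ at $p$, centred at $p$. Along each arc issuing from $p$ the tangent turns by at most $\alpha:=\int_{B_\rho(y)}|\kappa|\,d\mu\le\min\{\kappa^*,Cr_1\}$. Hence the arc stays in the cone of half-angle $\alpha$ around the corresponding ray of $\cY$. Outside these cones $\cA$ and $\cY$ agree in $B_\rho(y)$, which proves (c).
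\end{proof}

\begin{lemma}\label{lem:models}
Let two models $\cY$ and $\widetilde\cY$ differ in $B_{10r}(y)$ on a set of area $\eps<r^2$. If two distinct grains $Y_i,Y_j$ of $\cY$ meet $B_{2r}(y)$, then $i$ and $j$ are labels of $\widetilde\cY$, and $|\nu_{ij}^\cY-\nu_{ij}^{\widetilde\cY}|\le C\eps/r^2$.
\end{lemma}

\begin{proof}
Join $Y_i$ to $Y_j$ by a segment in $B_{2r}(y)$. Either it meets their common boundary, or it crosses the third sector and then passes within $4r$ of the vertex. In both cases the common boundary meets $B_{6r}(y)$. Moving along it by $2r$, away from the vertex, we find a disc $B=B_r(z)\subset B_{10r}(y)$ which $Y_i$ and $Y_j$ cut into two half-discs. In particular, both labels occur in $\widetilde\cY$.

Let $H$ be the half-plane with outer normal $\nu^\cY_{ij}$ that separates $Y_i$ from $Y_j$, and define $\widetilde H$ in the same way. Then $|(H\Delta\widetilde H)\cap B|\le\eps$. The vector $\int_{H\cap B}(z-x)\,dx$ equals $\frac23r^3\nu_{ij}^\cY$. The same integral over $\widetilde H\cap B$ is a nonnegative multiple of $\nu_{ij}^{\widetilde\cY}$. The two integrals differ by at most $r\eps$, and the estimate follows.
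\end{proof}

\subsection{An approximate conservation law}
Let $f(\nu):=(\nu_1+\mathrm i\nu_2)^6/|\nu|^5$, so that $f=e^{6\mathrm i\theta}$ on unit vectors. This function is even and $1$-homogeneous. For unit vectors $\nu,\bar\nu$ it satisfies
\begin{equation}\label{taylor}
|f(\nu)-\nabla f(\bar\nu)\cdot\nu|\le C|\nu-\bar\nu|^2 .
\end{equation}
Let $T$ be the rotation by $120^\circ$. Then $\nabla f(T\nu)=T\nabla f(\nu)$ and $I+T+T^2=0$. Hence for every model $\cY$ there are bounded vectors $\xi_i\in\mathbb C^2$ with
\begin{equation}\label{paired}
\xi_i-\xi_j=\nabla f(\nu_{ij}^\cY)\qquad\text{for all labels }i\ne j\text{ of }\cY .
\end{equation}
We use these vectors in the manner of the paired calibrations of \cite{LM}, localized as in \cite{FHLS}.

\begin{proposition}[\textbf{Transport of the orientation}]\label{prop:transport}
Let $k\ge2$, let $\varphi$ be Lipschitz with compact support, and put $\varphi^*(x):=\sup_{B_6(x)}|\varphi|$. Then
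\begin{equation}\label{transport}
\Big|\int\varphi f(\nu)\,d\mu_k-\int\varphi f(\nu)\,d\mu_{k-1}\Big|\le C\int_{\{a_k\ne a_{k-1}\}}|\nabla\varphi|\,dx+C\int\varphi^*\,d(\sigma_k+\sigma_{k-1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $r:=r_1/12$. Fix a smooth $\eta\ge0$ with compact support in $B_r$ and $\int\eta=1$, and put $\eta_y:=\eta(\cdot-y)$. The difference in \eqref{transport} equals $\int I(y)\,dy$, where
$$
I(y):=\int\varphi\eta_yf(\nu)\,d\mu_k-\int\varphi\eta_yf(\nu)\,d\mu_{k-1}.
$$
Set $M(y):=\sup_{B_1(y)}|\varphi|$ and $\eps(y)^2:=(\sigma_k+\sigma_{k-1})(B_5(y))$. By Fubini's theorem, $\int M\eps^2dy$ is bounded by the last term in \eqref{transport}. We call $y$ \emph{good} if $\eps(y)\le\eps_1$, where $\eps_1$ is a small universal constant, and \emph{bad} otherwise.

\smallskip
{\it Step 1: Geometry near a good point.} Let $y$ be good and $\eps=\eps(y)$. By \eqref{wall}, the disc $B_4(y)$ meets neither $Z_k$ nor $Z_{k-1}$. So Proposition \ref{prop:structure} applies to both $\cG_k$ and $\cG_{k-1}$, and $\kappa^*\le C\eps$ by the Cauchy--Schwarz inequality. Let $\cY^y$ and $\widetilde\cY^y$ be the respective models, chosen measurably in $y$.

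By Theorem \ref{teo:density}(a),(c) and a covering argument, the $\rho$-neighbourhood of $\p\cG_{k-1}$ has area at most $C\rho$ in $B_1(y)$, for $\rho\le1$. Together with \eqref{cost}, this gives
\begin{equation}\label{close}
|\{a_k\ne a_{k-1}\}\cap B_1(y)|\le\inf_{0<\rho\le1}(C\rho+\eps^2/\rho)\le C\eps .
\end{equation}
Thus any two of $\cG_k,\cG_{k-1},\cY^y,\widetilde\cY^y$ differ in $B_{12r}(y)$ on an area of at most $C\eps$.

A grain of $\cG_k$ or $\cG_{k-1}$ which meets $B_r(y)$ has area at least $cr^2$ in $B_{2r}(y)$. If $\eps_1$ is small, its label therefore occurs in $B_{2r}(y)$ in both models. By Lemma \ref{lem:models},
\begin{equation}\label{tilt}
|\nu_{ij}-\nu_{ij}^{\cY^y}|\le C\eps(y)\qquad\text{on the interfaces of $\cG_k$ and of $\cG_{k-1}$ in }B_r(y).
\end{equation}

Let $\xi^y_i$ be the vectors \eqref{paired} for $\cY^y$, and define
$$
\zeta^y(x):=\xi^y_{a_k(x)}-\xi^y_{a_{k-1}(x)},\qquad x\in B_r(y).
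$$
This function is bounded and vanishes where $a_k=a_{k-1}$. If $z$ is another good point and $|y-z|<2r$, then Lemma \ref{lem:models} applies also to $\cY^y$ and $\cY^z$. It gives
\begin{equation}\label{consistent}
|\zeta^y-\zeta^z|\le C\big(\eps(y)+\eps(z)\big)\qquad\text{in }B_r(y)\cap B_r(z).
\end{equation}
For bad $y$ we set $\zeta^y:=0$.

\smallskip
{\it Step 2: Linearization.} We claim that, for every $y$,
\begin{equation}\label{linear}
\Big|I(y)-\int\zeta^y\cdot\nabla(\varphi\eta_y)\,dx\Big|\le CM(y)\eps(y)^2 .
\end{equation}
For bad $y$, Theorem \ref{teo:density}(a) gives $|I(y)|\le CM(y)(1+\eps(y)^2)$, which suffices. For good $y$ and $l\in\{k-1,k\}$, the Gauss--Green formula gives
$$
\int\xi^y_{a_l(x)}\cdot\nabla(\varphi\eta_y)\,dx=\sum_{i<j}\int_{\Gamma_{ij}(\cG_l)}\varphi\eta_y\,\nabla f(\nu_{ij}^{\cY^y})\cdot\nu_{ij}\,d\cH^1 .
$$
By \eqref{taylor} and \eqref{tilt}, the right-hand side differs from $\int\varphi\eta_yf(\nu)\,d\mu_l$ by at most $CM(y)\eps(y)^2$. Subtracting the two identities gives \eqref{linear}.

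\smallskip
{\it Step 3: Cancellation.} We integrate \eqref{linear} in $y$. The term containing $\eta_y\nabla\varphi$ is bounded by the first term on the right of \eqref{transport}. For the other one we use $\int\nabla\eta_y(x)\,dy=0$ and $\int\eta_z(x)\,dz=1$, which give
$$
\iint\varphi\,\zeta^y\cdot\nabla\eta_y\,dx\,dy=\iint\Big(\int\varphi\,\eta_z\,(\zeta^y-\zeta^z)\cdot\nabla\eta_y\,dx\Big)dy\,dz .
$$
The inner integral vanishes unless $|y-z|<2r$. Its modulus is at most
$$
C\min\{M(y),M(z)\}\big(\eps(y)^2+\eps(z)^2\big).
$$
This follows from \eqref{close} and \eqref{consistent} if both points are good, and it is trivial if one of them is bad. The term is therefore bounded by $C\int M\eps^2dy$, which completes the proof.
\end{proof}

\subsection{Small dissipation implies order}

\begin{proposition}[\textbf{Rigidity}]\label{prop:zigzag}
For $k\ge1$, $R\ge1$ and $0<\delta\le\frac1{10}$,
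\begin{equation}\label{rigid}
E_k\le\Psi_k(R)+6\delta E_k+\frac{CR}{\delta^2}\Big(\sqrt{E_k\av{\sigma_k}}+\av{\sigma_k}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $k$. Let $U:=\{\dist(\cdot,Z)>4\}$ and $N:=\{\dist(\cdot,Z)\le5\}$; in case (P) we have $U=\R^2$ and $N=\emptyset$. The network is regular in $U$. We define on it $\omega:=|\kappa|+\chi_N$.

By Theorem \ref{teo:density}(a) and \eqref{wall}, $\mu(N\cap B_1)\le C\cH^1(Z\cap B_7)$. Covering $U$ with bounded overlap by unit discs centred in $U$, we get $\av{\kappa^2\mu\res U}\le C\av\sigma$ from Proposition \ref{prop:structure}(b). Hence
\begin{equation}\label{weight}
\av{\mu\res N}+\av{\omega\mu\res U}\le C\big(\sqrt{E\av\sigma}+\av\sigma\big).
\end{equation}

\smallskip
{\it Step 1: Zigzags.} A \emph{zigzag} is a unit-speed path in the network which turns alternately left and right at the junctions it meets. We stop it if it leaves $U$. Four zigzags start from each point that is not a junction, according to the initial direction and the first turn.

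Let $S:=C_1R/\delta$, with a large universal $C_1$. Let $G$ be the set of points of the network outside $N$ such that $\int\omega\,ds<\delta/10$ along the first $S$ units of length of each of the four zigzags. None of these zigzags is stopped, because crossing $N\cap U$ would contribute at least $1$ to the integral.

The state of a zigzag consists of its position, its direction and its next turn, and it determines the past as well as the future. So advancing by a length $s$ is injective on states, and preserves the measure given by four copies of $\mu\res U$. By Markov's inequality,
$$
\mu\big(B_\rho\setminus(G\cup N)\big)\le\frac{40S}\delta\int_{B_{\rho+S}\cap U}\omega\,d\mu .
$$
Taking expectations, letting $\rho\to\infty$ and using \eqref{weight}, we obtain
\begin{equation}\label{badset}
\av{\mu\res G^c}\le\frac{CR}{\delta^2}\big(\sqrt{E\av\sigma}+\av\sigma\big).
\end{equation}

\smallskip
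{\it Step 2: Crossing.} Let $x,y\in G$ with $|x-y|\le2R$, and let $\theta_x,\theta_y\in\R/\pi\Z$ be the angles of the tangent lines. We claim that $\dist(\theta_y-\theta_x,\frac\pi3\Z)<\delta$. Suppose not. Exchanging $x$ and $y$ if necessary, we may assume that $\alpha:=\theta_y-\theta_x\in(0,\pi/2]$.

Each turn of a zigzag is by $\pi/3$. The two zigzags from $x$ whose first turn is to the left form a path through $x$, parametrized on $[-S,S]$. Its direction stays within $\delta/10$ of the interval $[\theta_x,\theta_x+\frac\pi3]$. The other two zigzags give in the same way the interval $[\theta_x-\frac\pi3,\theta_x]$. We choose the paths $\gamma_x$ through $x$ and $\gamma_y$ through $y$ corresponding to
$$
J_y:=[\theta_y,\theta_y+\tfrac\pi3],\qquad
J_x:=\begin{cases}[\theta_x-\frac\pi3,\theta_x]&\text{if }\alpha<\frac\pi3,\\[1mm] [\theta_x,\theta_x+\frac\pi3]&\text{if }\alpha>\frac\pi3.\end{cases}
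$$
In $\R/\pi\Z$ the two gaps between $J_x$ and $J_y$ have lengths $\alpha$ and $\frac\pi3-\alpha$ in the first case. In the second they have lengths $\alpha-\frac\pi3$ and $\frac{2\pi}3-\alpha$. All of these are at least $\delta$.

Let $K_x$ be the convex hull of the unit vectors with angle within $\delta/10$ of $J_x$, and define $K_y$ similarly. Vectors $p\in K_x$ and $q\in K_y$ have length at least $\frac12$, and the lines they span meet at an angle of at least $4\delta/5$. Hence
$$
|sp-tq|\ge c\delta\max\{|s|,|t|\},\qquad s,t\in\R .
$$
We have $\gamma_x(s)\in x+sK_x$ and $\gamma_y(t)\in y+tK_y$. Fix $p_0\in K_x$ and $q_0\in K_y$, and take $C_1$ so large that $c\delta S>2R$. Then the linear homotopy between $\gamma_x(s)-\gamma_y(t)$ and the isomorphism $sp_0-tq_0$ has no zeros on the boundary of $[-S,S]^2$. By degree theory the two paths intersect.

The tangent angle modulo $\pi/3$ is a continuous function on the network, also at the junctions. From $x$ to the intersection point it changes by less than $\delta/10$, and the same holds from $y$. This contradiction proves the claim.

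\smallskip
{\it Step 3: Conclusion.} By Step 2, any two values of $e^{6\mathrm i\theta}$ on $G\cap B_R$ differ by at most $6\delta$. Therefore
$$
\Big|\int\varphi_Re^{6\mathrm i\theta}d\mu\Big|\ge(1-6\delta)\int\varphi_R\,d\mu-2\int_{G^c}\varphi_R\,d\mu .
$$
Since $\int\varphi_R\,dx=1$, taking expectations and using \eqref{badset} gives \eqref{rigid}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proposition}\label{prop:lower}
Let $1\le k<m$, and let $R\ge1$ satisfy $\frac12\le R^2/(m-k)\le2$. Then every planar discrete flow satisfies
\begin{equation}\label{lower_d}
E_m\le\Psi_k(R)+C\,\tE_{k-1}^{5/6}\big(\tE_{k-1}-\tE_m\big)^{1/6}.
\end{equation}
\end{proposition}

\begin{proof}
Put $e:=\tE_{k-1}$ and $D:=\tE_{k-1}-\tE_m\le e$. We take expectations in \eqref{transport} with $\varphi=\varphi_R$. Since $\int|\nabla\varphi_R|\le C/R$ and $\int\varphi_R^*\le C$, we get for $l\ge2$
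$$
|\Psi_l(R)-\Psi_{l-1}(R)|\le\frac CR\,\PP\big(a_l(0)\ne a_{l-1}(0)\big)+C\av{\sigma_l+\sigma_{l-1}}.
$$
Summing by means of \eqref{swept} and \eqref{energy}, we find
$$
\Psi_l(R)\le\Psi_k(R)+C\sqrt{eD},\qquad k<l\le m .
$$
By \eqref{energy}, one of these $l$ satisfies $\av{\sigma_l}\le D/(m-k)$. For this $l$, inequality \eqref{rigid} gives
$$
E_m\le E_l\le\Psi_k(R)+6\delta e+C\delta^{-2}\sqrt{eD}.
$$
Choose $\delta=\frac1{10}(D/e)^{1/6}$ if $D>0$, and let $\delta\to0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:lower}]
Apply \eqref{lower_d} with $k=[\lambda_hs]$, $m=[\lambda_ht]$ and $R=\sqrt{\lambda_h(t-s)}$, and undo the scaling. Since $\limsup_hE_h(s-1/\lambda_h)\le E(s-)$, we obtain \eqref{lower}. Let $E_\infty:=\lim_{t\to\infty}E(t)$. Sending $t\to\infty$ in \eqref{lower}, we find
$$
E_\infty-CE(s-)^{5/6}\big(E(s-)-E_\infty\big)^{1/6}\le\Psi(s,\infty)\le E(s).
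$$
Both bounds tend to $E_\infty$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
(a) By \eqref{upper} we have $\frac12\le CKE(t)/E(s)+CE(s)\sqrt{t-s}$. So there is $\gamma=\gamma(n,K)\in(0,1)$ such that
\begin{equation}\label{slow}
E(t)\ge\gamma E(s)\qquad\text{whenever }0<s<t\le s+\gamma E(s)^{-2}.
\end{equation}
Fix $t$ with $E(t)<\gamma E(0+)$, and let $s^*:=\sup\{s:\gamma E(s)>E(t)\}>0$. By \eqref{slow}, $t-s>\gamma E(s)^{-2}$ for all $s\in(0,s^*)$. In particular $s^*<t$. If $s<s^*<s'$ are close enough, \eqref{slow} also gives $E(s)\le E(s')/\gamma\le E(t)/\gamma^2$. Hence $t>\gamma^5E(t)^{-2}$.

(b) Let $s$ be a continuity point of $E$, and let $s':=s+K^2E(s)^{-2}$. By \eqref{lower}, the ratio $q:=E(s')/E(s)$ satisfies $q\le\frac12+C(1-q)^{1/6}$. So $q\le\beta$ for a universal $\beta\in(0,1)$. Thus, for every $e>0$, the interval of times on which $\beta e<E\le e$ has length at most $K^2(\beta e)^{-2}$. Summing over $e=\beta^{-j}E(t)$, $j\ge0$, we get $t\le CK^2E(t)^{-2}$.
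\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:PV}]
Let first $n\ge2$ be arbitrary. All grains of a localized flow are bounded, so $w_k(V)\to1$ as $V\to\infty$, for each $k$. Suppose that $\sum_lE_l/\sqrt l<\infty$. Since $\tE_l=E_l+O(1/l)$, we also have $\sum_l\tE_l/\sqrt l<\infty$, and hence $\sqrt l\,\tE_l\to0$. Letting $m\to\infty$ and then $V\to\infty$ in \eqref{upper_d}, we obtain
$$
1\le C\sqrt k\,\tE_k+C\sum_{l\ge2k}\frac{\tE_l}{\sqrt l}.
$$
This is false for large $k$, which proves \eqref{test}.

Let now $n=2$, and fix $k\ge1$. A rotation by $\pi/2$ preserves the law of $\cG_k$ and changes the sign of $e^{6\mathrm i\theta}$. Hence $\av{e^{6\mathrm i\theta}\mu_k}=0$. The flow is ergodic, so the mean ergodic theorem gives $\Psi_k(R)\to0$ as $R\to\infty$. Let $E_\infty:=\lim_mE_m=\lim_m\tE_m$. Sending $m\to\infty$ in \eqref{lower_d}, with $R=\sqrt{m-k}$, we get
$$
E_\infty\le C\,\tE_{k-1}^{5/6}\big(\tE_{k-1}-E_\infty\big)^{1/6}.
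$$
The right-hand side tends to zero as $k\to\infty$. Hence $E_\infty=0$.
\end{proof}

\end{document}
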